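\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\counterwithout{subsection}{section}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\arabic{subsection}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I_\mu}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\type}{\mathrm{type}_q}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\par\nobreak\smallskip\noindent}

\title{Polynomial methods for $p$-adic $q$-difference equations\\
{\large (short proofs of the weak Frobenius structure and transfer theorems)}}
\author{Claude}
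\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short and independent proofs of Di Vizio's two main theorems on $p$-adic
$q$-difference systems with $|q|=1$: the existence of a \emph{weak Frobenius
structure} and the \emph{transfer theorem} in a regular singular disk. Both follow
from estimates for polynomials in the $q$-difference operator. In the transfer
theorem for systems of order $\mu$, the exponent $\mu^2$ of the generic radius is
lowered to the optimal value $\mu$, and $q$ need not be close to $1$.
\end{abstract}

\tableofcontents

\section*{Introduction}

A solution of a $p$-adic differential equation need not converge up to the nearest
singularity. Transfer theorems, which go back to Dwork, bound its radius from below
in terms of the radius at a generic point. Christol \cite{C} proved such a theorem
for a disk containing a regular singularity, and his result was extended by Andr\'e
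and by Baldassarri and Chiarellotto (cf.\ \cite{BC} and \cite[Ch.~VI]{DGS}).
Di Vizio \cite{DV} developed the corresponding theory for systems
\[
Y(qx)=A(x)Y(x),\qquad |q|=1,
\]
of order $\mu$ over the open unit disk. If $\chi$ denotes the generic radius of
convergence, her two main results say roughly the following.
\begin{trivlist}
\item 1) If $\chi$ is large enough, a gauge transformation turns the system into a
$q^{p^\ell}$-difference system in $x^{p^\ell}$, of generic radius $\chi^{p^\ell}$
\cite[Theorem 7.4]{DV}.
\item 2) If a formal gauge transformation $U$ makes the system constant, then the
radius of $U$ is bounded below in terms of $\chi^{\mu^2}$ and of the $q$-types of
the quotients of the exponents \cite[Theorem 10.3 and Corollary 13.1]{DV}.
\end{trivlist}

Her proofs follow Christol's. For 1), a twisted Taylor solution is averaged over
roots of unity, so the convergence theory of twisted Taylor series has to be built
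first. For 2), a rough bound is obtained from the removal of apparent singularities,
shearing transformations, a cyclic vector, the $q$-analogues of the theorems of
Fuchs and of Dwork--Frobenius, and a basic hypergeometric identity. This bound is
then improved by means of 1).

The standard construction of Frobenius antecedents still relies on Taylor series and
roots of unity (cf.\ \cite{CD} and \cite[\S10.4]{Kbook}). The confluence theory of
Andr\'e--Di Vizio \cite{ADV} and Pulita \cite{P} relates $q$-difference systems to
differential systems, but it requires a large generic radius and also rests on
twisted Taylor series.

The work closest to our proof of 2) is that of Kedlaya \cite[\S3]{K} and Shiho
\cite[\S2]{S} on connections of generic radius $1$, with nilpotent residues and with
non-Liouville exponent differences respectively. The idea of cancelling the terms of
a series by polynomials in the Euler operator is taken from them. In their approach
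one proves that a sequence of such operators converges, extracts a subobject from
the limit, and argues by induction on the rank.

Here everything is expressed through the operator $T:Z(x)\mapsto Z(qx)A(x)$.
For 1), we put $\theta=(T-1)/(q-1)$. The limit $\lim_n\theta^{p^n}$ exists, and its
kernel is the antecedent. For 2), the Cayley--Hamilton theorem gives a single
congruence
\[
U\equiv P_n(B)^{-1}P_n(T)Z \pmod{x^{n+1}},
\]
where $B$ is the constant matrix of the transformed system, $Z$ is a fixed
polynomial matrix, and $P_n$ is an explicit polynomial of degree $\mu n$. Bounding
the two factors finishes the proof. No Frobenius map, preliminary normal form or
induction on the rank occurs in it, and it handles every generic radius, every
$q$-type and the apparent singularities together. It gives $\chi^\mu$ in place of
$\chi^{\mu^2}$. For differential operators whose exponents lie in $\Z_p$ and have
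non-Liouville differences, the exponent $\mu$ was obtained by Manjra and Remmal
(cf.\ \cite[Th\'eor\`eme 2.4.1]{MR}).

\[
\ast\ \ast\ \ast
\]

We keep most of the notation of \cite{DV}, but use none of its results.

\begin{description}
\item[] Chapter \ref{sec:basic} contains the definitions and our only tool, Newton
interpolation at the powers of $q$.
\item[] Chapter \ref{sec:frob} establishes the weak Frobenius structure.
\item[] Chapter \ref{sec:transfer} establishes the transfer theorem. It does not
depend on Chapter \ref{sec:frob}.
\item[] The Appendix proves, for completeness, the classical facts about analytic
elements that we need.
\end{description}

\section{Polynomials in the $q$-difference operator}\label{sec:basic}

Let $K$ be a complete algebraically closed ultrametric field of characteristic zero,
with $|p|=p^{-1}$. We write $\cO$ for its valuation ring, $\m$ for the maximal
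ideal, and $|\pi|=p^{-1/(p-1)}=\lim_n|n!|^{1/n}$. We fix $q\in K$, not a root of
unity, and an integer $\kappa\geq1$ such that $|q^\kappa-1|<1$. In particular
$|q|=1$. We put $[n]=(q^n-1)/(q-1)$ for $n\in\Z$, and $[n]^!=[1]\cdots[n]$ for
$n\geq0$.

\subsection{Systems over the unit disk}

Let $D=\{x\in K:|x|<1\}$. The ring $E_0$ of \emph{analytic elements} is the
completion, for the Gauss norm $\|~\|$, of the ring of rational functions without
poles in $D$. This multiplicative norm extends to the fraction field $E_0'$. The
norm of a matrix is the largest norm of its entries. We use three classical facts
(cf.\ the Appendix).
\begin{itemize}
\item[(E1)] $E_0\subset K[[x]]$, and $\|\sum g_nx^n\|=\sup|g_n|$ on $E_0$.
\item[(E2)] A non-zero element of $E_0$ is a unit times a polynomial whose roots lie
in $D$. Hence $E_0$ is a principal ideal domain, and its units are the elements
without zeros in $D$. An element of $E_0'$ has finitely many poles in $D$, and it
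lies in $E_0$ if it has none.
\item[(E3)] $E_0=\bigoplus_{j=0}^{p-1}x^j\varphi(E_0)$, where $\varphi(g)=g(x^p)$.
\end{itemize}

Consider a system $Y(qx)=A(x)Y(x)$ with $A\in Gl_\mu(E_0')$. A gauge transformation
$H$ replaces $A$ by $A_{[H]}=H(qx)A(x)H(x)^{-1}$. For a row vector or a matrix $Z$
with $\mu$ columns and entries in $K((x))$, we set
\[
TZ=Z(qx)A(x).
\]
Thus $TH=A_{[H]}H$. For $P\in K[X]$, $m\in\Z$ and a constant matrix $\Gamma$, we have
\begin{equation}\label{eq:shift}
P(T)(\Gamma x^mZ)=\Gamma x^mP(q^mT)Z.
\end{equation}

\begin{defn}
Let $G_0=\I$ and $G_{n+1}=\frac1{(q-1)x}(T-1)G_n$, so that $G_nY$ is the $n$-th
$q$-derivative of any solution $Y$. The \emph{generic radius of convergence} is
\[
\chi(A,q)=\min\Big(1,\ \liminf_{n\to\infty}\big\|G_n/[n]^!\big\|^{-1/n}\Big).
\]
\end{defn}

\subsection{Newton interpolation and the generic radius}

We set
\[
c_n=\prod_{i=0}^{n-1}(q^n-q^i)=q^{n(n-1)/2}(q-1)^n[n]^!,
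\qquad
b_n(X)=\frac1{c_n}\prod_{i=0}^{n-1}(X-q^i).
\]
For $m\geq0$ the value $b_n(q^m)$ is a Gaussian binomial coefficient. It lies in
$\Z[q]\subset\cO$, vanishes for $m<n$, and equals $1$ for $m=n$. Since
$|q^{-i}-1|=|q^i-1|$, it follows that
\begin{equation}\label{eq:consec}
\prod_{i=a}^{a+n-1}|q^i-1|\leq|c_n|=\prod_{i=1}^n|q^i-1|
\qquad\text{for every }a\in\Z .
\end{equation}
In particular $|c_{m+n}|\leq|c_mc_n|$. By \eqref{eq:shift} we have
$(T-q^n)(x^nG_n)=q^n(q-1)x^{n+1}G_{n+1}$, and so, by induction,
\begin{equation}\label{eq:bG}
b_n(T)\I=x^nG_n/[n]^! .
\end{equation}

The following lemma is the polynomial case of the $q$-Mahler expansion
(cf.\ \cite{Co}).

\begin{lemma}\label{lemma:newton}
Let $\Phi\in K[X_0,\dots,X_s]$ have total degree at most $d$, and suppose that
$\Phi(q^{m_0},\dots,q^{m_s})\in\cO$ for all integers $m_0,\dots,m_s\geq0$. Then
\[
\Phi=\sum_{k_0+\dots+k_s\leq d}a_k\,b_{k_0}(X_0)\cdots b_{k_s}(X_s),
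\qquad\text{with }a_k\in\cO .
\]
\end{lemma}

\begin{proof}
As $\deg b_n=n$, there is such an expansion with $a_k\in K$. Its value at
$(q^{k_0},\dots,q^{k_s})$ is $a_k$ plus an $\cO$-linear combination of the $a_j$ with
$j\neq k$ and $j_i\leq k_i$ for all $i$. We conclude by induction on $k_0+\dots+k_s$.
\end{proof}

\begin{prop}\label{prop:norm}
If $Z$ has polynomial entries, then
\begin{equation}\label{eq:norm}
\|b_n(T)Z\|\leq\|Z\|\,\max_{k\leq n}\big\|G_k/[k]^!\big\| .
\end{equation}
If $A$ has entries in $E_0$, and $\|b_n(T)\|$ is the operator norm on the space
$E_0^\mu$ of row vectors, then
\begin{equation}\label{eq:chi}
\chi(A,q)^{-1}=\max\Big(1,\ \limsup_{n\to\infty}\|b_n(T)\|^{1/n}\Big).
\end{equation}
\end{prop}

\begin{proof}
If $Z=\sum Z_mx^m$, then $b_n(T)Z=\sum Z_mx^m\,b_n(q^mT)\I$. By the lemma,
$b_n(q^mX)$ is an $\cO$-linear combination of $b_0,\dots,b_n$, so \eqref{eq:norm}
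follows from \eqref{eq:bG}.

If $A$ and $Z$ have entries in $E_0$, each Taylor coefficient of $b_n(T)Z$ depends
only on a truncation of $Z$. By (E1), inequality \eqref{eq:norm} remains true. Hence
\[
\big\|G_n/[n]^!\big\|\leq\|b_n(T)\|\leq\max_{k\leq n}\big\|G_k/[k]^!\big\|,
\]
which gives \eqref{eq:chi}.
\end{proof}

\section{The weak Frobenius structure}\label{sec:frob}

\textbf{Warning.} \emph{In this chapter $|q-1|<|\pi|$. The $p$-adic logarithm then
shows that $|[n]|=|n|$. Moreover $[n]\equiv n \bmod\m$.}

\subsection{Statement of the theorem}

\begin{thm}\label{thm:frob}
Let $\ell\geq1$ and $A\in Gl_\mu(E_0)$. Suppose that
$\chi(A,q)>|\pi|^{1/p^{\ell-1}}$, and that $|\lambda-1|<p^{1-\ell}|q-1|$ for every
eigenvalue $\lambda$ of $A(0)$. Then there are $H,F\in Gl_\mu(E_0)$ such that
\[
H(0)=\I,\qquad A_{[H]}(x)=F(x^{p^\ell}),\qquad F(0)=A(0),\qquad
\chi(F,q^{p^\ell})=\chi(A,q)^{p^\ell}.
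\]
\end{thm}

\begin{rmk}
This contains \cite[Theorem 7.4]{DV}, because our hypotheses are part of the
definition of a system of $\mathcal H_q^\ell$ in normal form. The non-resonance
condition in that definition is not needed, and $H$ is invertible over $E_0$, not
only over $E_0'$.
\end{rmk}

\subsection{Proof of (\ref{thm:frob})}

We shall split $M=E_0^\mu$ into $p$ pieces, as in Cartier descent \cite[\S5]{Katz}
and in \cite[\S10.4]{Kbook}, but we obtain the splitting from a Teichm\"uller limit.
For the relation between antecedents and the spectrum of $x\,d/dx$, see also
\cite{Az}. In the first three steps $\ell=1$.

\step{Step 1. Splitting of $M$.}
Let $\theta=(T-1)/(q-1)$, so that $T-q^i=(q-1)(\theta-[i])$. By \eqref{eq:chi} and
the hypothesis $\chi(A,q)>|\pi|$, the operators
\[
\Pi_n=\prod_{i=0}^{n-1}(\theta-[i])=q^{n(n-1)/2}\,[n]^!\,b_n(T)
\]
tend to $0$ in norm. They span $\cO[\theta]$ over $\cO$. So the closure $R$ of
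$\cO[\theta]$ for the operator norm is a \emph{bounded} complete commutative ring.
Consequently
\[
J=\{a\in R: a^n\to0\}
\]
is a radical ideal, it contains every element of $R$ of norm $<1$, and
$\cO^\times+J\subset R^\times$.

We have $(\theta^p-\theta)^n\equiv\Pi_{pn} \bmod\m R$. Taking $n$ large gives
$\theta^p-\theta\in J$. Let $\mathfrak a\subset J$ be the ideal generated by $p$ and
$\theta^p-\theta$. The elements of $\mathfrak a^n$ tend uniformly to $0$, and
$\theta^{p^{n+1}}-\theta^{p^n}\in\mathfrak a^{n+1}$ by the binomial formula and
induction. Hence
\[
\tau=\lim_{n\to\infty}\theta^{p^n}
\]
exists in $R$, and satisfies $\tau^p=\tau$ and $\theta-\tau\in J$.

For $j\in\Z$, let $\omega_j\in\Z_p$ be the root of $X^p-X$ congruent to $j$, and let
$M_j=\ker(\tau-\omega_j)$. Then $M=M_0\oplus\dots\oplus M_{p-1}$. The projectors are
polynomials in $\tau$, so they are bounded and commute with $R$. On $M_j$ the operator
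$\theta-[i]$ coincides with $(\omega_j-[i])+(\theta-\tau)$, which lies in $J$ if
$i\equiv j \bmod p$, and in $R^\times$ otherwise. Since $R$ is bounded, we deduce that
\begin{equation}\label{eq:Mj}
M_j=\{v\in M:(\theta-[j])^nv\to0\}\qquad\text{for all }j\in\Z .
\end{equation}

\step{Step 2. Construction of $H$ and $F$.}
By \eqref{eq:shift} we have $(\theta-[j+1])^n(xv)=q^nx(\theta-[j])^nv$. So
\eqref{eq:Mj} shows that
\begin{equation}\label{eq:x}
v\in M_j\iff xv\in M_{j+1}.
\end{equation}
The eigenvalues of $\Theta=(A(0)-\I)/(q-1)$ lie in $\m$, whence
$(\theta^nv)(0)=v(0)\Theta^n\to0$ for every $v\in M$. Therefore $\tau M\subset xM$.
For $0<j<p$ this gives $M_j=\tau M_j\subset xM$, and then $M_j=xM_{j-1}$ by
\eqref{eq:x}. Thus
\begin{equation}\label{eq:dec}
M=M_0\oplus xM_0\oplus\dots\oplus x^{p-1}M_0 .
\end{equation}

By \eqref{eq:x} the projectors commute with multiplication by $x^p$. Taking
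polynomials, quotients and limits, we see that they commute with $\varphi(E_0)$. So
$M_0$ is a $\varphi(E_0)$-submodule of $M$, and it is free by (E2) and (E3). By
\eqref{eq:dec} and (E3), a basis of $M_0$ over $\varphi(E_0)$ is a basis of $M$ over
$E_0$. Its vectors are therefore the rows of a matrix $H\in Gl_\mu(E_0)$. Replacing
$H$ by $H(0)^{-1}H$, we may suppose that $H(0)=\I$.

As $TM_0\subset M_0$, we have $TH=F(x^p)H$ for a matrix $F$ over $E_0$. In other
words $A_{[H]}=F(x^p)$, and in particular $F(0)=A(0)$. Since $\det F(x^p)$ has no
zero in $D$, neither has $\det F$. So $F\in Gl_\mu(E_0)$.

\step{Step 3. The generic radius.}
The map $w\mapsto w(x^p)H$ is a bicontinuous isomorphism from $E_0^\mu$ onto $M_0$.
It carries the operator $w\mapsto w(q^px)F(x)$ to $T$. Hence $\chi(F,q^p)$ is given
by \eqref{eq:chi} with $\|b_k^*(T)\|_{M_0}$ in place of $\|b_k(T)\|$, where a star
indicates that $q$ is replaced by $q^p$ in $b_k$ and $c_k$.

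Fix $0\leq j<p$. By \eqref{eq:shift}, the norm of $b_n(T)$ on $M_j=x^jM_0$ is the
norm on $M_0$ of
\[
q^{-jn}b_n(q^jT)=\frac1{c_n}\prod_{-j\leq i<n-j}(T-q^i).
\]
The indices divisible by $p$ are $0,p,\dots,(k-1)p$, with $k=\lceil(n-j)/p\rceil$,
and they contribute $c_k^*b_k^*(T)$. By Step 1, the product of the other factors acts
on $M_0$ as $(q-1)^{n-k}$ times a unit of the bounded ring $R$. Moreover
$|c_n|=|q-1|^n|n!|$ and $|c_k^*|=|q-1|^k|p^kk!|=|q-1|^k|(pk)!|$. So, up to a factor
bounded away from $0$ and $\infty$,
\[
\|b_n(T)\|_{M_j}\quad\text{equals}\quad
\Big|\frac{(pk)!}{n!}\Big|\;\|b_k^*(T)\|_{M_0}.
\]
When $n\to\infty$, the integer $k$ takes all large values, $n/k\to p$, and
$|(pk)!/n!|^{1/n}\to1$. This holds for each $j$, and the projectors are bounded.
Thus \eqref{eq:chi} gives $\chi(F,q^p)=\chi(A,q)^p$.

\step{Step 4. Induction on $\ell$.}
Let $\ell>1$, and let $H_1,F_1$ be given by the case $\ell=1$. As
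$|q^p-1|=|q-1|/p$, the pair $(F_1,q^p)$ satisfies the hypotheses for $\ell-1$. If
$H_2$ and $F$ are the resulting matrices, we take $H=H_2(x^p)H_1(x)$. \qed

\section{The transfer theorem at a regular singularity}\label{sec:transfer}

We return to an arbitrary $q$ as in Chapter \ref{sec:basic}, and write
$\chi=\chi(A,q)$.

\subsection{The $q$-analogue of Christol's theorem}

\begin{defn}
The \emph{$q$-type} of $\lambda\in K^\times$ is
\[
\type(\lambda)=\liminf_{n\to\infty}|1-q^n\lambda|^{1/n}\in[0,1].
\]
It is the radius of convergence of $\sum\frac{1-q}{1-q^n\lambda}x^n$, a vanishing
denominator being omitted.

A point $\zeta\in D\smallsetminus\{0\}$ is (at worst) an \emph{apparent singularity}
if the system has an invertible meromorphic solution $Y_\zeta$ on a $q$-invariant
finite union of open disks $D_\zeta\subset D$ containing $\zeta$.
\end{defn}

Throughout this chapter we make the following assumptions.
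\begin{trivlist}
\item 1) $A\in Gl_\mu(E_0')$, and every pole of $A$ in $D\smallsetminus\{0\}$ is an
apparent singularity.
\item 2) $U\in Gl_\mu(K((x)))$ is such that $B=A_{[U]}$ is constant.
\end{trivlist}
We denote by $\alpha_1,\dots,\alpha_\mu$ the eigenvalues of $B$, with multiplicities.

\begin{thm}\label{thm:transfer}
If $\chi=1$, there is a non-zero polynomial $f$ such that $fU$ is a power series
with radius of convergence at least
\[
\prod_{i,j=1}^\mu\type(\alpha_i\alpha_j^{-1}).
\]
If $A$ has no pole in $D\smallsetminus\{0\}$, one can take for $f$ a power of $x$.
\end{thm}

\begin{rmk}
This is \cite[Theorem 10.3]{DV}, without the assumption $|q-1|<|\pi|$. There too the
eigenvalues are counted with multiplicities, as the product comes from a determinant
of size $\mu^2$.

When apparent singularities are present, the number $r(U)$ of \cite{DV} has to be
read as a radius of meromorphy: the factor $f$ cannot be avoided. Indeed, let
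$|q-1|<|\pi|$, $0<|a|<1$, $Y=1-x/a$ and $A=Y(qx)/Y(x)$. Then $G_n=0$ for $n\geq2$, so
$\chi=1$. For $U=1/Y$ we have $B=1$ and $\type(1)=1$, but $U$ has a pole at $a$.
\end{rmk}

\subsection{An estimate for arbitrary generic radius}

Theorem \ref{thm:transfer} is the case $\chi=1$ of the following statement.

\begin{thm}\label{thm:general}
There is a non-zero polynomial $f$, which is a power of $x$ if $A$ has no pole in
$D\smallsetminus\{0\}$, such that $fU$ is a power series with radius of convergence
at least
\[
\chi^\mu\,|\det B|\prod_{i,j=1}^\mu\type(\alpha_i\alpha_j^{-1}).
\]
Moreover $\chi^\mu|\det B|\leq1$, and $|\det B|=1$ if
$\chi>|q^\kappa-1|^{1/\kappa}$.
\end{thm}

\begin{proof}
Replacing $U$ by $x^sU$ replaces $B$ by $q^sB$, so we may suppose that $U$ has entries
in $K[[x]]$. We may also suppose that $\chi>0$. Since $q$ is not a root of unity, we
can fix $N\geq1$ such that $B-q^m\alpha_i$ is invertible for all $m\geq N$ and all
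$i$. The letter $C$ denotes constants independent of $n$ and $m$.

\step{Step 1. A congruence for $U$.}
Let $\zeta$ be one of the finitely many poles of $A$ in $D\smallsetminus\{0\}$. Since
$q^{\kappa p^n}\to1$, the orbit $q^\Z\zeta$ has compact closure in $D_\zeta$. So it
contains only finitely many poles of $Y_\zeta^{\pm1}$. We choose a polynomial $f$,
with $f(0)\neq0$, such that $fY_\zeta^{\pm1}$ has no pole on $q^\Z\zeta$ for each
such $\zeta$. If there is no such $\zeta$, we take $f=1$.

Let $W$ be a truncation of the power series $U/f$, long enough for the polynomial
matrix $Z=fW$ to satisfy $ZU^{-1}=\I+\sum_{m\geq N}V_mx^m$. Since $TU=BU$, formula
\eqref{eq:shift} gives, for every $P\in K[X]$,
\begin{equation}\label{eq:key}
P(T)Z=\Big(P(B)+\sum_{m\geq N}V_m\,P(q^mB)\,x^m\Big)U .
\end{equation}

The matrix $fP(T)Z$ has entries in $E_0$. It suffices to check this for $P=X^n$. The
matrix $T^nZ=Z(q^nx)A(q^{n-1}x)\cdots A(x)$ has entries in $E_0'$, and no pole at $0$
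by \eqref{eq:key}. Its other poles lie on the orbits $q^\Z\zeta$, where
\[
f\,T^nZ=W(q^nx)\,(fY_\zeta)(q^nx)\,(fY_\zeta^{-1})(x)
\]
is regular. So (E2) applies. By (E1), \emph{the Taylor coefficients of $fP(T)Z$ are
bounded by $\|f\|\,\|P(T)Z\|$}.

For $n\geq1$ we now set
\[
Q_n(X,\alpha)=\frac1{c_n}\prod_{m=N}^{N+n-1}(X-q^m\alpha),
\qquad
P_n(X)=\prod_{i=1}^\mu Q_n(X,\alpha_i).
\]
The matrix $P_n(B)$ is invertible by the choice of $N$. By the Cayley--Hamilton
theorem, $P_n(q^mB)=0$ for $N\leq m<N+n$. Hence \eqref{eq:key} yields
\begin{equation}\label{eq:cong}
fU\equiv P_n(B)^{-1}\cdot fP_n(T)Z \pmod{x^{n+1}}.
\end{equation}

\step{Step 2. Estimate of $P_n(T)Z$.}
Fix $0<\rho<\chi$. By \eqref{eq:norm} we have $\|b_n(T)Z\|\leq C\rho^{-n}$. By
\eqref{eq:key}, $b_n(B)$ is the constant term of the product of the power series
$fb_n(T)Z$ by the fixed Laurent series $(fU)^{-1}$. Therefore
\begin{equation}\label{eq:eigen}
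|b_n(\alpha_i)|\leq\|b_n(B)\|\leq C\rho^{-n}.
\end{equation}
By \eqref{eq:consec}, the polynomial $\prod_{i=1}^\mu Q_n(X_0,X_i)$ satisfies the
hypothesis of (\ref{lemma:newton}), with $d=\mu n$. So $P_n(T)Z$ is an $\cO$-linear
combination of the matrices
\[
b_{k_1}(\alpha_1)\cdots b_{k_\mu}(\alpha_\mu)\,b_{k_0}(T)Z,
\qquad k_0+\dots+k_\mu\leq\mu n .
\]
As $\rho<1$, we obtain
\begin{equation}\label{eq:num}
\|P_n(T)Z\|\leq C\rho^{-\mu n}.
\end{equation}

The last assertion of the theorem also follows from \eqref{eq:eigen}. Indeed, if
$|\alpha_i|\neq1$, then $|b_n(\alpha_i)|=\max(1,|\alpha_i|)^n/|c_n|$. Since
$|c_n|\leq|q^\kappa-1|^{\lfloor n/\kappa\rfloor}$, this forces
$\chi\max(1,|\alpha_i|)\leq|q^\kappa-1|^{1/\kappa}<1$.

\step{Step 3. Estimate of $P_n(B)^{-1}$ and conclusion.}
Let $m$ and $m'$ run from $N$ to $N+n-1$. The partial fraction expansion of
$1/Q_n(X,\alpha_i)$ gives
\[
Q_n(B,\alpha_i)^{-1}
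=\alpha_i^{1-n}\sum_m\frac{c_n}{\prod_{m'\neq m}(q^m-q^{m'})}\,(B-q^m\alpha_i)^{-1}.
\]
The denominator has absolute value
$|c_{m-N}\,c_{N+n-1-m}|\geq|c_{n-1}|\geq|c_n|$, so the fractions lie in $\cO$.

We may suppose that no $q$-type in the statement vanishes, and choose real numbers
$0<t_{ij}<\type(\alpha_i\alpha_j^{-1})$. The matrices $B-q^m\alpha_i$ are bounded, so
Cramer's rule gives, for all $m\geq N$,
\[
\|(B-q^m\alpha_i)^{-1}\|\leq C\prod_{j=1}^\mu|1-q^m\alpha_i\alpha_j^{-1}|^{-1}
\leq C\prod_{j=1}^\mu t_{ij}^{-m}.
\]
Since $t_{ij}<1$ and $m<N+n$ in the sum above, taking the product over $i$ gives
\[
\|P_n(B)^{-1}\|\leq C\Big(|\det B|\prod_{i,j}t_{ij}\Big)^{-n}.
\]
By \eqref{eq:cong} and \eqref{eq:num}, the coefficient of $x^n$ in $fU$ thus has norm
at most $C(\rho^\mu|\det B|\prod_{i,j}t_{ij})^{-n}$. It remains to let $\rho\to\chi$
and $t_{ij}\to\type(\alpha_i\alpha_j^{-1})$.
\end{proof}

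\subsection{Comparison with the earlier bounds}

In this section $|q-1|<|\pi|$, so that we can take $\kappa=1$.

\begin{cor}
Let $r$ be the radius of convergence of $fU$, and let
$t=\prod_{i,j}\type(\alpha_i\alpha_j^{-1})$. Then
$r\geq\chi^{\mu^2}|\det B|^\mu\,t$. If $\chi>|q-1|$, and in particular if
$\chi>|\pi|$, then $|\det B|=1$ and $r\geq\chi^\mu t$.
\end{cor}

\begin{proof}
This follows from (\ref{thm:general}), since $\chi^\mu|\det B|\leq1$ implies
$\chi^\mu|\det B|\geq(\chi^\mu|\det B|)^\mu$.
\end{proof}

This contains the three cases of \cite[Corollary 13.1]{DV}, where the constant matrix
is written $A(0)$.

\begin{rmk}
The exponent $\mu$ is optimal. Let $S(x)$ be the $\mu\times\mu$ matrix with $1$ on the
superdiagonal, $x$ in the lower left corner and $0$ elsewhere, and let
$A=\I+(q-1)S$. Then $\|T-q^i\|\leq|q-1|$ on $E_0^\mu$. So $\|b_n(T)\|\leq1/|n!|$ and
$\chi\geq|\pi|$.

The matrix $B=A(0)$ is unipotent, so $TU=BU$ can be solved term by term with
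$U(0)=\I$. The last row $(u_1,\dots,u_\mu)$ of $U$ is fixed by $T$. If
$u_j=\sum u_{j,n}x^n$, this gives, for $n\geq1$,
\[
[n]u_{1,n}=-q^{n-1}u_{\mu,n-1},\qquad
[n]u_{j,n}=-q^nu_{j-1,n}\quad(2\leq j\leq\mu).
\]
Hence $|u_{\mu,n}|=|n!|^{-\mu}$, and the radius $r$ of $U$ is at most $|\pi|^\mu$. By
(\ref{thm:general}) we also have $r\geq\chi^\mu\geq|\pi|^\mu$. Therefore $\chi=|\pi|$
and $r=\chi^\mu$.
\end{rmk}

\appendix
\renewcommand{\thesubsection}{\arabic{subsection}}
\section*{Appendix}
\section{Classical facts about analytic elements}

Let $E$ be the ring of rational functions without poles in $D$.

\begin{proof}[Proof of \textup{(E1)}]
A polynomial without zeros in $D$ is a constant times a product of factors $1-ax$
with $|a|\leq1$, and these factors are units of $\cO[[x]]$. So the Gauss norm on $E$
is the supremum of the Taylor coefficients, and $E_0$ is the closure of $E$ in the
Banach algebra of bounded power series.
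\end{proof}

\begin{proof}[Proof of \textup{(E2)}]
Let $g\in E_0$ be non-zero. We may suppose that $\|g\|=1$. Modulo $\m$, the series $g$
coincides with an element of $E$ of norm $1$, so its reduction is non-zero. By
Weierstrass preparation, $g=Pu$, where $P$ is a monic polynomial with roots in $D$ and
$u\in\cO[[x]]^\times$. For $a\in D$, the operator $h\mapsto(h-h(a))/(x-a)$ preserves
$E$ and does not increase the norm, so it preserves $E_0$. Hence $u\in E_0$. Choose
$h\in E$ with $\|u-h\|<1$. Then $h\in\cO[[x]]^\times$, so $h$ has no zero in $D$ and is
a unit of $E$. Finally $\|u/h-1\|<1$, so $u$ is a unit of $E_0$.
\end{proof}

\begin{proof}[Proof of \textup{(E3)}]
A polynomial $P$ without zeros in $D$ divides
$\prod_{\eta^p=1}P(\eta x)\in K[x^p]$, which has no zero in $D$ either. Hence
$E=\bigoplus_{j=0}^{p-1}x^j\varphi(E)$. This decomposition passes to the completion,
because $\|\sum_jx^j\varphi(g_j)\|=\max_j\|g_j\|$.
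\end{proof}

\begin{thebibliography}{DGS}

\bibitem[ADV]{ADV} Y.~Andr\'e and L.~Di Vizio, \emph{$q$-difference equations and
$p$-adic local monodromy}, Ast\'erisque 296 (2004), 55--111.

\bibitem[Az]{Az} T.~A.~Azzouz, \emph{Spectrum of $p$-adic linear differential
equations I: The shape of the spectrum}, arXiv:2111.03548.

\bibitem[BC]{BC} F.~Baldassarri and B.~Chiarellotto, \emph{On Christol's theorem. A
generalization to systems of PDE's with logarithmic singularities depending upon
parameters}, Contemp. Math. 133 (1992), 1--24.

\bibitem[Ch]{C} G.~Christol, \emph{Un th\'eor\`eme de transfert pour les disques
singuliers r\'eguliers}, Ast\'erisque 119--120 (1984), 151--168.

\bibitem[CD]{CD} G.~Christol and B.~Dwork, \emph{Modules diff\'erentiels sur des
couronnes}, Ann. Inst. Fourier 44 (1994), 663--701.

\bibitem[Co]{Co} K.~Conrad, \emph{A $q$-analogue of Mahler expansions I}, Adv. Math.
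153 (2000), 185--230.

\bibitem[DV]{DV} L.~Di Vizio, \emph{Introduction to $p$-adic $q$-difference equations
(weak Frobenius structure and transfer theorems)}, in Geometric Aspects of Dwork
Theory, de Gruyter, 2004. Statement numbers refer to arXiv:math/0211217.

\bibitem[DGS]{DGS} B.~Dwork, G.~Gerotto and F.~J.~Sullivan, \emph{An Introduction to
$G$-Functions}, Ann. of Math. Studies 133, Princeton University Press, 1994.

\bibitem[Ka]{Katz} N.~M.~Katz, \emph{Nilpotent connections and the monodromy theorem:
applications of a result of Turrittin}, Publ. Math. IH\'ES 39 (1970), 175--232.

\bibitem[Ke1]{K} K.~S.~Kedlaya, \emph{Semistable reduction for overconvergent
$F$-isocrystals, I: Unipotence and logarithmic extensions}, Compos. Math. 143 (2007),
1164--1212.

\bibitem[Ke2]{Kbook} K.~S.~Kedlaya, \emph{$p$-adic Differential Equations}, Cambridge
Studies in Advanced Mathematics 125, Cambridge University Press, 2010.

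\bibitem[MR]{MR} S.~Manjra and S.~Remmal, \emph{\'Equations diff\'erentielles
$p$-adiques et s\'eries Gevrey arithm\'etiques}, arXiv:math/0511317.

\bibitem[Pu]{P} A.~Pulita, \emph{$p$-adic confluence of $q$-difference equations},
Compos. Math. 144 (2008), 867--919.

\bibitem[Sh]{S} A.~Shiho, \emph{On logarithmic extension of overconvergent
isocrystals}, Math. Ann. 348 (2010), 467--512.

\end{thebibliography}

\end{document}
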